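\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}\newcommand{\vp}{\mathbf p}\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\mathsf v}\newcommand{\fn}{\mathfrak n}\newcommand{\sT}{\mathsf T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\convp}{\stackrel{P}{\longrightarrow}}

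\begin{document}
\title{Exact degree asymptotics for co-evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider growing trees in which each new vertex samples a uniform vertex, walks a random number of steps towards the root, and attaches where it stops. When the mean number of steps exceeds one, Banerjee, Bhamidi and Huang gave upper and lower bounds for the tail exponent of the limiting degree and PageRank distributions. We find the exponent. Whenever their bounds differ, it lies strictly between them. We then determine both tails, and the point probabilities of the degree, up to a factor $1+o(1)$, with no moment or aperiodicity assumption on the step distribution. There are three phases, with three different logarithmic corrections. In the first phase the largest non-root degree belongs to one of the earliest vertices. In the other two it belongs to a late vertex and has a Fr\'echet limit. The main tool is an exact decomposition of tail probabilities over the births of a killed branching random walk.
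\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
In a network grown by local exploration, the attractiveness of a vertex depends on the whole structure around it and not only on its degree. Banerjee, Bhamidi and Huang \cite{BBH} introduced a class of such trees, which includes attachment proportional to PageRank \cite{CM}. They identified the local limit and showed that the root acquires a positive fraction of the edges exactly when the mean exploration length exceeds one. They call this the \emph{non-fringe regime}. This paper addresses two questions left by their analysis.
\begin{enumeratea}
\item {\bf The degree exponent.} In the non-fringe regime, \cite[Theorems 3.8 and 3.16]{BBH} place the degree and PageRank exponents in an interval, which is non-degenerate for long explorations. In \cite[Remark 9]{BBH} it is suggested that rare events may change the exponent there. What is the exponent, and what are the precise asymptotics of the degree distribution?
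\item {\bf The hubs.} How large is the largest degree apart from that of the root, and which vertex has it?
\end{enumeratea}
The rare event turns out to be the fast growth of one deep branch below a vertex. Explorations started in that branch later supply the vertex with an unusually large number of children.

\medskip\noindent{\bf Organization of the paper:} The model is defined in Section \ref{sec:model} and encoded by a branching random walk in Section \ref{sec:not}. Section \ref{sec:res} states the results and compares them with earlier work. Section \ref{sec:tech} collects the basic estimates, and Sections \ref{sec:I}--\ref{sec:max} prove the theorems.

\subsection{Model definition}\label{sec:model}
Let $Z$ have law $\vp=(p_j)_{j\ge0}$. The tree $\cT_1$ consists of a root $v_0$ and its child $v_1$. Given $\cT_n$, the vertex $v_{n+1}$ chooses a uniform vertex of $\cT_n$ and moves from there towards the root. The number of steps is an independent copy of $Z$, except that the walk stops on reaching the root. The endpoint becomes the parent of $v_{n+1}$. Our only standing assumption is
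\[p_0>0,\qquad p_0+p_1<1.\]
It excludes the star ($p_0=0$) and the classical uniform and affine preferential attachment trees. The choice $p_j=p(1-p)^j$ gives PageRank driven attachment \cite{CM}, also called the random-surfer tree \cite{MW}.

\section{Notation and initial constructions}\label{sec:not}

\subsection{Mathematical notation}
We write $A\sim B$ if $A/B\to1$, and $\|\cdot\|_\theta$ for the $L^\theta$ norm. Constants $C$ may change from line to line. Put
\[\xi=1-Z,\qquad f(s)=\E s^Z,\qquad g(s)=f(s)/s,\qquad \psi(\lambda)=\E e^{\lambda\xi}=g(e^{-\lambda}).\]
Both $g$ and $\psi$ are strictly convex where finite. Since $g$ is lower semicontinuous and tends to infinity at $0$ and $\infty$, it has a unique minimizer $s_0$. Let $R=1/g(s_0)$, let $q_*$ be the smallest positive fixed point of $f$, and let $\lambda_*=\log(1/q_*)$. If $\E Z\le1$ then $s_0\ge1$. If $1<\E Z\le\infty$ then $q_*<s_0<1$ and $R>1$.

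Call $\vp$ \emph{regular} if $s_0f'(s_0)=f(s_0)$ and $f''(s_0)<\infty$. This holds whenever $s_0$ is smaller than the radius of convergence of $f$, and so whenever $\E Z>1$.

\subsection{Continuous time models}\label{sec:cts}
We use the embedding of \cite{BBH}. Start from $v_0$ alone and let each vertex launch an exploration at rate one. This defines $\cT(t)$. If $T_n$ is the arrival time of $v_n$, we may take $\cT_n=\cT(T_n)$. The size of $\cT(t)$ is a Yule process, so almost surely
\begin{equation}\label{eq:yule}
e^{-t}|\cT(t)|\to\cE,\qquad T_n-\log n\to-\log\cE,
\end{equation}
where $\cE$ is exponential with mean one.

Consider next a branching random walk started from a particle $\emptyset$ at $0$. Particles never move or die. Each produces offspring at rate one, displaced by independent copies of $\xi$. Write $\sigma_u$ and $S_u$ for the birth time and position of $u$, and $(\cF_t)$ for the filtration. For an integer $x\ge0$, call $u$ \emph{$x$-alive} if $x+S_{u'}\ge1$ for every $u'\ne\emptyset$ in its line of descent, $u$ included. Set
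\[\cP^x_j(t)=\#\{u\ x\text{-alive}:\sigma_u\le t,\ x+S_u=j\},\qquad N^x(t)=\cP_1^x(t).\]
For a bounded sequence $a=(a_j)_{j\ge0}$ set
\[X_a^x(t)=\sum_{j\ge0}a_j\cP_j^x(t),\qquad m_a^x(t)=\E X_a^x(t).\]
The superscript is omitted when $x=0$, and ``alive'' means $0$-alive. We write $m(t)=\E N(t)$. The counting process $N$ has intensity $\Lambda(t):=X_{\vp}(t)$, and we let $\sT_k=\inf\{t:N(t)\ge k\}$.

Regard a vertex of $\cT$ as an offspring of the vertex that launched its exploration, with displacement $1-Z$. Each vertex $v\ne v_0$ then starts a copy of the branching random walk, independent of the history up to its arrival. Explorations only move towards the root, so the alive particles are exactly the vertices of the subtree of $v$. Hence $\cP_j(t)$ counts the vertices $j$ levels below $v$ at age $t$, and $N(t)$ counts its children. The particles counted by $N^1(t)$ are all children of the parent of $v$.

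\subsection{Limiting degree and PageRank}
Let $\tau$ be an independent exponential variable of mean one. For $c\in(0,1)$ define
\[D=N(\tau),\qquad \cR_c=(1-c)\sum_{j\ge0}c^j\cP_j(\tau).\]
By \cite[Theorem 3.3 and Corollary 3.15]{BBH}, if $\E Z<\infty$, their laws are the limits of the empirical distributions in $\cT_n$ of the number of children and of the normalized PageRank with damping factor $c$. We use only these definitions, which make sense for every $\vp$.

\section{Results}\label{sec:res}

\subsection{Degree distribution}
\begin{defn}[Phases and exponents]
Define the phase of $\vp$ and the numbers $\gamma,\beta$ as follows.
\[
\begin{array}{c|l|c|c}
\text{Phase}&\text{Condition}&\gamma&\beta\\\hline
\mathrm{I}&\E Z\le1,\ \text{or }\E Z>1\text{ and }s_0^R>q_*&R&3R/2\\
\mathrm{II}&\E Z>1\text{ and }s_0^R=q_*&R&R-1/2\\
\mathrm{III}&\E Z>1\text{ and }s_0^R<q_*&\gamma_*&(\gamma_*-1)/2
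\end{array}
\]
Here $\gamma_*$ is the unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:gamma}
\gamma_*\,f\big(q_*^{1/\gamma_*}\big)=q_*^{1/\gamma_*}.
\end{equation}
\end{defn}
To see that $\gamma_*$ is well defined, note that $\theta\mapsto\theta\psi(\lambda_*/\theta)$ is strictly convex and equals one at $\theta=1$. In Phase III it equals $\theta/R<1$ at $\theta=\log q_*/\log s_0>1$, and it exceeds one at $\theta=R$. Thus $\gamma_*$ exists, is unique, and satisfies
\begin{equation}\label{eq:strict}
\frac{\log q_*}{\log s_0}<\gamma_*<R.
\end{equation}

\begin{theorem}[Exact degree asymptotics]\label{thm:deg}
Let $k\to\infty$.
\begin{enumeratea}
\item If $\vp$ is regular, in particular if $\E Z>1$, there is $K\in(0,\infty)$ such that
\[\pr(D\ge k)\sim K\,k^{-\gamma}(\log k)^{-\beta}.\]
\item Throughout Phase I, $N(t)/m(t)$ converges in probability to a variable $W$ with $\E W=1$ and $\E W^R<\infty$, and
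\[\pr(D\ge k)\sim\E[W^R]\,e^{-m^{-1}(k)}.\]
Here $m(t)=\sum_{n\ge1}\frac{t^n}{n\cdot n!}\pr(Z_1+\dots+Z_n=n-1)$, with $Z_i$ i.i.d.\ copies of $Z$.
\item For every $\vp$, the tail of $D$ is regularly varying with index $-\gamma$, and
\[\pr(D=k)\sim\frac{\gamma}{k}\pr(D\ge k).\]
\end{enumeratea}
\end{theorem}
The constant $K$ is given in \eqref{eq:KI} and \eqref{eq:K}. It involves moments of a martingale limit, which we do not evaluate in closed form.

\begin{rem}[\textbf{Comparison with the known bounds}]
For aperiodic $\vp$ with finite mean, \cite[Theorem 3.8]{BBH} gives $\pr(D\ge k)=k^{-R+o(1)}$ in Phases I and II. In Phase III it gives the two ends of \eqref{eq:strict} as bounds on the exponent. Neither is attained.

For PageRank driven attachment, $R=1/(4p(1-p))$, and Phase III is the range $p<0.0616$, approximately, found in \cite[Remark 9]{BBH}. At $p=0.01$ the bounds are about $6.7$ and $25.3$, while $\gamma_*\approx18.0$. As $p\downarrow0$ the bounds are asymptotic to $\log_2(1/p)$ and $1/(4p)$, while \eqref{eq:gamma} gives $\gamma_*\sim\sqrt{p^{-1}\log(1/p)}$.
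\end{rem}

\subsection{PageRank asymptotics}
When $\E Z>1$, let $s_-\le s_0\le s_+$ be the solutions of $g(s)=1/\gamma$. They both equal $s_0$ in Phases I and II, and $s_+=q_*^{1/\gamma}$ in Phases II and III.

\begin{theorem}[Exact PageRank tails]\label{thm:pr}
Fix $c\in(0,1)$ and let $r\to\infty$.
\begin{enumeratea}
\item {\bf Non-fringe regime:} Let $\E Z>1$ and $b_c=\frac{c(1-c)}{(1-cs_-)(1-cs_+)}$. For every $\eps>0$,
\[\pr(|\cR_c-b_cD|>\eps r)=o(\pr(D\ge r)),\quad\text{and hence}\quad\pr(\cR_c\ge r)\sim b_c^\gamma K r^{-\gamma}(\log r)^{-\beta}.\]
\item {\bf Fringe regime:} Let $\E Z\le1$ and $m_c(t)=(1-c)\sum_jc^j\E\cP_j(t)$. Then $\pr(\cR_c\ge r)$ is asymptotic to a positive multiple of $e^{-m_c^{-1}(r)}$. This in turn is asymptotic to a positive multiple of
\[\begin{cases}
r^{-R}(\log r)^{-3R/2}&\text{if $cs_0<1$ and $\vp$ is regular},\\
r^{-R}(\log r)^{-R/2}&\text{if $cs_0=1$ and $\vp$ is regular},\\
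r^{-1/(cf(1/c))}&\text{if $cs_0>1$}.
\end{cases}\]
\end{enumeratea}
\end{theorem}
In particular the power-law hypothesis, that degree and PageRank have the same exponent, holds in the whole non-fringe regime for every damping factor.

\subsection{Maximal degree}
Let $D_n^*$ be the largest number of children of a non-root vertex of $\cT_n$, and let $I_n$ be the index of any non-root vertex attaining it.

\begin{theorem}[Hubs]\label{thm:max}
\begin{enumeratea}
\item In Phase I, $D_n^*/m(\log n)$ converges in probability to an a.s.\ positive and finite limit, and $(I_n)$ is tight.
\item In Phases II and III, let $\ell_n=(K\gamma^\beta n(\log n)^{-\beta})^{1/\gamma}$. Then
\[\pr(D_n^*<y\ell_n)\to\exp\big(-(1-q_*)y^{-\gamma}\big),\qquad y>0.\]
Moreover $I_n\convp\infty$ and, with $\dr=f'(s_+)-1/\gamma$ and $\dr_*=1-f'(q_*)$,
\[\frac{\log I_n}{\log n}\convp\rho:=1-\frac{1+\dr/\dr_*}{1+\dr\lambda_*}.\]
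We have $\rho=0$ in Phase II and $0<\rho<1$ in Phase III.
\end{enumeratea}
\end{theorem}
A fixed non-root vertex has degree $n^{1/R+o(1)}$ \cite[Theorem 3.10]{BBH}. In Phase III it is therefore overtaken by a power of $n$.

\begin{rem}[\textbf{Sources of the methods}]
The link with a killed random walk is from \cite{BBH}. That a single early excursion can produce an abnormally large level set was shown for branching Brownian motion by A\"id\'ekon, Hu and Shi \cite{AHS}, and made precise by Chen and Ma \cite{ChenMa}. Those papers have no barrier and a fixed time horizon. A related mechanism governs the total progeny of a killed branching random walk that dies out \cite{AHZ}. Our decomposition over births is a finite-time version of the telescoping idea in implicit renewal theory, due to Goldie \cite{Goldie} and extended to trees by Jelenkovi\'c and Olvera-Cravioto \cite{JO}. The factor $\Gamma$ in \eqref{eq:K} has the form familiar from that theory. The two auxiliary laws of large numbers, Propositions \ref{prop:llnI} and \ref{prop:lln}, are analogues of results of Louidor and Saglietti \cite{LS} and Biggins \cite{Biggins}. We prove the versions that we need.
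\end{rem}

\section{Proofs: Technical foundations}\label{sec:tech}

\subsection{Roadmap of the proofs}
Section \ref{sec:first} expresses first moments through a random walk, and Section \ref{sec:mart} controls fluctuations. These suffice for Phase I, where a vertex of large degree is simply old (Section \ref{sec:I}). In Phases II and III the main contribution comes from a particle far from the barrier. Section \ref{sec:kernel} estimates the mean effect of such a particle, and Section \ref{sec:II} sums over its position. Section \ref{sec:point} passes from tails to point probabilities, and Section \ref{sec:max} treats the maximal degree.

\subsection{First moments}\label{sec:first}
The expected number of particles of generation $n$ born by time $t$ is $t^n/n!$, and displacements are independent of birth times. So for $a\ge0$ each $m_a^x$ is an entire function with non-negative Taylor coefficients, and $\E\sum_{\sigma_u\le t}e^{\lambda S_u}=e^{\psi(\lambda)t}$. Summing over the offspring of $\emptyset$ gives
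\begin{equation}\label{eq:back}
\frac{d}{dt}m_a^x(t)=\sum_{y=1}^{x+1}p_{x+1-y}\,m_a^y(t),\qquad x\ge0.
\end{equation}

Given $\lambda$ with $\psi(\lambda)<\infty$, let $Y$ be the compound Poisson process started at $0$ that jumps by $j-1$ at rate $p_je^{\lambda(1-j)}$. Let $H_j$ be its hitting time of $-j$, and put
\[\pi_t(x)=\pr(Y_t=x),\qquad Q_t(x,j)=\pr(j+Y_t=x,\ H_j>t).\]
The hitting time theorem \cite{HK} says that an integer random walk with steps at least $-1$ first hits $-j$ at step $n$ with $j/n$ times the probability that it is at $-j$ at step $n$. Hence $H_j$ has the possibly defective density $jt^{-1}\pi_t(-j)$.

\begin{lemma}\label{lem:first}
For $x,j\ge1$,
\begin{align}
\E\cP_j^x(t)&=e^{\lambda(x-j)+\psi(\lambda)t}Q_t(x,j),\label{eq:m2o}\\
\frac d{dt}\E\cP_j(t)&=e^{-\lambda j+\psi(\lambda)t}\,\frac jt\,\pi_t(-j).\label{eq:kendall}
\end{align}
For $j\ge0$ and $0<s\le s_0$,
\begin{equation}\label{eq:laplace}
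g(s)\int_0^\infty e^{-g(s)t}\E\cP_j(t)\,dt=s^j.
\end{equation}
Finally, $t^{-1}\log m(t)\to1/R$.
\end{lemma}
\begin{proof}
Summing over generations and tilting each step shows that $\E\cP^x_j(t)$ equals $e^{\lambda(x-j)+\psi(\lambda)t}$ times the probability that $x-Y$ stays positive up to time $t$ and ends at $j$. Time reversal gives \eqref{eq:m2o}. By \eqref{eq:back}, the left side of \eqref{eq:kendall} is $p_0\E\cP_j^1(t)$. Since $p_0e^\lambda Q_t(1,j)$ is the density of $H_j$, \eqref{eq:kendall} follows. For $s=e^{-\lambda}\le s_0$ the drift of $Y$ is $sg'(s-)\le0$, so $H_j<\infty$ a.s. Integration by parts now gives \eqref{eq:laplace}, the case $j=0$ being trivial.

The function $m'/p_0=\E N^1$ is supermultiplicative and non-decreasing, so $\alpha=\lim t^{-1}\log m(t)\ge0$ exists. By \eqref{eq:laplace} at $s_0$, $\alpha\le1/R$. Take $b>\alpha$ and $\lambda=0$. Then
\[s:=\int_0^\infty e^{-bt}m'(t)\,dt=\E[e^{(1-b)H_1};H_1<\infty]\in(0,\infty).\]
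Conditioning on the first jump of $Y$ gives $s=f(s)/b$. Thus $b=g(s)\ge1/R$, and $\alpha=1/R$.
\end{proof}
The case $\lambda=0$ of \eqref{eq:kendall} is equivalent to \cite[Lemma 4.11]{BBH}. It gives the series for $m$ in Theorem \ref{thm:deg}.

\subsection{Martingale estimates}\label{sec:mart}
Fix $a,x,t$. For $r\le t$, the martingale
\begin{equation}\label{eq:M}
M_r:=\E[X_a^x(t)\mid\cF_r]=\sum_{u\ x\text{-alive},\ \sigma_u\le r}m_a^{x+S_u}(t-r)
\end{equation}
has finite variation and jumps only at births. The Burkholder--Davis--Gundy inequality gives, for $\theta>1$,
\begin{equation}\label{eq:bdg}
\|X_a^x(t)-M_r\|_\theta\le C_\theta\bigg\|\Big(\sum_{u\ x\text{-alive},\ r<\sigma_u\le t}m_a^{x+S_u}(t-\sigma_u)^2\Big)^{1/2}\bigg\|_\theta.
\end{equation}
The next lemma will bound the right side. Part (a) is a standard moment bound for weighted branching processes (compare \cite{JO}). Part (b) rests on the estimate in \cite[Theorem 6.2(ii)]{BBH}. We include both proofs.

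\begin{lemma}\label{lem:U}
Let $\alpha=\psi(\lambda)<\infty$, $\theta>1$ and $U=\sum_ue^{2(lS_u-b\sigma_u)}$.
\begin{enumeratea}
\item If $\lambda\ge0$ and $\psi(\theta\lambda)<\theta\alpha$, then $\E U^{\theta/2}<\infty$ for all $(l,b)$ close enough to $(\lambda,\alpha)$ with $l\ge0$.
\item If $\lambda<0$ and the sum is restricted to alive particles, then $\E U^{\theta/2}<\infty$ for all $(l,b)$ close enough to $(\lambda,\alpha)$.
\end{enumeratea}
\end{lemma}
\begin{proof}
(a) By convexity and continuity we may assume $\psi(rl)<rb$ for all $r\in[\theta\wedge2,\theta]$. For $r=\theta\wedge2$,
\[\E U^{r/2}\le\E\sum_ue^{r(lS_u-b\sigma_u)}=\sum_{n\ge0}\Big(\frac{\psi(rl)}{rb}\Big)^n<\infty.\]
This settles $\theta\le2$. For $\theta>2$, split at the first birth, which has time $\sigma$ and displacement $\xi$. Then $U=1-A+AU'+BU''$, where $A=e^{-2b\sigma}$ and $B=Ae^{2l\xi}$ are bounded and $U',U''$ are independent copies of $U$. Iterating from $U_0=1$ gives bounded variables $U_n\uparrow U$.

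Let $\eta\in(1,\theta/2]$ and suppose $U\in L^{(\eta-1)\vee1}$. For $y,z\ge0$,
\[(1+y+z)^\eta\le y^\eta+z^\eta+C\big[(1+y)^{\eta-1}(1+z)+(1+y)(1+z)^{\eta-1}\big].\]
Hence $\E U_{n+1}^\eta\le\E[A^\eta+B^\eta]\E U_n^\eta+C$. Since
\[\E[A^\eta+B^\eta]=\frac{1+\psi(2\eta l)}{1+2\eta b}<1,\]
we get $U\in L^\eta$. Finitely many such steps reach $\eta=\theta/2$.

(b) The process $G(t)=\sum_je^{\lambda j}\cP_j(t)$ starts at one, has jumps in $(0,1]$, and has drift at most $\alpha G$. Let $F(y)=y(y+1)\cdots(y+n-1)$. By convexity, $F(y+z)-F(y)\le znF(y)/y$ for $z\in[0,1]$. Thus $\frac d{dt}\E F(G(t))\le n\alpha\E F(G(t))$, all terms being finite because $G$ is dominated by a Yule process. So $\|G(t)\|_n\le C_ne^{\alpha t}$. If $2l\le\lambda$ and $2b>\alpha$, then $U\le\sum_{i\ge0}e^{-2bi}G(i+1)$ has all moments.
\end{proof}

\subsection{Estimates far from the barrier}\label{sec:kernel}
In this subsection and in Section \ref{sec:II} we are in Phase II or III, and we fix
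\[\lambda=\lambda_*/\gamma=\log(1/s_+)>0,\qquad\alpha=\psi(\lambda)=1/\gamma.\]
Then $Y$ has drift $-\psi'(\lambda)=\dr$ and variance $\Sigma=\psi''(\lambda)$ per unit time. We have $\dr=0$ in Phase II and $\dr>0$ in Phase III. Let $\fn$ be the centered normal density with variance $\Sigma$, and define
\[
\begin{array}{lll}
\delta=1,&\varphi(\zeta)=2s_0\Sigma^{-1}\max(\zeta,0)\,\fn(\zeta)&\text{in Phase II},\\[2pt]
\delta=1/2,&\varphi(\zeta)=(s_+-s_-)\,\fn(\zeta)&\text{in Phase III}.
\end{array}
\]
In both cases $\beta=\gamma\delta-1/2$. Put
\begin{gather*}
d(x,t)=1+t+(x-\dr t)^2,\qquad \mu(x,t)=e^{\lambda x+\alpha t}d(x,t)^{-\delta},\\
\nu_j=\sum_{i=0}^{j-1}s_+^is_-^{j-1-i},\qquad\langle a\rangle=\sum_{j\ge1}a_j\nu_j.
\end{gather*}
For $0\le r\le t$ we have $d(x,t)\le C(1+r+|y|)^2d(x+y,t-r)$. Therefore
\begin{equation}\label{eq:shift}
\mu(x+y,t-r)\le Ce^{\lambda y-\alpha r}(1+r+|y|)^2\mu(x,t).
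\end{equation}
Write $(x,t)\rightsquigarrow\zeta$ to mean that $t\to\infty$ and $(x-\dr t)/\sqrt t\to\zeta\in\mathbb R$, where $\zeta>0$ is required in Phase II. This forces $x\to\infty$.

\begin{lemma}\label{lem:kernel}
For bounded $a$, we have $|m_a^x(t)|\le C\mu(x,t)$ for all $x\ge0$ and $t\ge0$. If $(x,t)\rightsquigarrow\zeta$, then $t^\delta e^{-\lambda x-\alpha t}m_a^x(t)\to\langle a\rangle\varphi(\zeta)$.
\end{lemma}
\begin{proof}
It suffices to prove, for $x,j\ge1$, that
\begin{equation}\label{eq:Q}
Q_t(x,j)\le Cj^2d(x,t)^{-\delta},\qquad t^\delta s_+^jQ_t(x,j)\to\nu_j\varphi(\zeta)\quad\text{as }(x,t)\rightsquigarrow\zeta.
\end{equation}
Indeed, since $s_+<1$, we can then sum \eqref{eq:m2o} over $j$. The bound for $x=0$ follows from $m_a(t)=a_0+p_0\int_0^tm_a^1(t-r)\,dr$ and \eqref{eq:shift}.

Write $\E e^{izY_t}=e^{t\Psi(z)}$. As $Y$ has jumps of size $-1$, we have $\operatorname{Re}\Psi(z)\le-z^2/C$ on $[-\pi,\pi]$. Also $\Psi(z)=i\dr z-\Sigma z^2/2+o(z^2)$ near zero. Fourier inversion therefore gives, uniformly in $x$ as $t\to\infty$,
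\[\sqrt t\,\pi_t(x)=\fn\Big(\frac{x-\dr t}{\sqrt t}\Big)+o(1),\qquad t\big(\pi_t(x-1)-\pi_t(x)\big)=-\fn'\Big(\frac{x-\dr t}{\sqrt t}\Big)+o(1).\]
It also gives $\pi_t(x)\le C(1+t)^{-1/2}$ and, if $\dr=0$, $|\partial_t\pi_t(x)|\le Ct^{-3/2}$. In particular the density of $H_j$ is at most $Cjt^{-3/2}$. By the strong Markov property,
\begin{equation}\label{eq:fp}
Q_t(x,j)=\pi_t(x-j)-\E[\pi_{t-H_j}(x);H_j\le t].
\end{equation}

\smallskip\noindent{\bf Phase III.} If $Y_t=y$, the increment over one half of $[0,t]$ differs from its mean by at least $|y-\dr t|/2$. Apply Markov's inequality to that half and the uniform bound on $\pi_{t/2}$ to the other. This gives $\pi_t(y)\le C/|y-\dr t|$, so $\pi_t(y)\le Cd(y,t)^{-1/2}$. Since $Q_t(x,j)\le\pi_t(x-j)$, the bound in \eqref{eq:Q} follows.

The event $t/2<H_j\le t$ contributes at most $Cj/t$ to \eqref{eq:fp}. Dominated convergence on $H_j\le t/2$ then gives $\sqrt t\,Q_t(x,j)\to\pr(H_j=\infty)\fn(\zeta)$. By \eqref{eq:kendall}, and \eqref{eq:laplace} at $s_-$, we have $\pr(H_j<\infty)=(s_-/s_+)^j$. This proves the limit in \eqref{eq:Q}.

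\smallskip\noindent{\bf Phase II.} Now $H_j<\infty$ a.s. With $\pi_r=0$ for $r<0$, \eqref{eq:fp} becomes
\[tQ_t(x,j)=t\big(\pi_t(x-j)-\pi_t(x)\big)+j\int_0^\infty\sqrt t\big(\pi_t(x)-\pi_{t(1-w)}(x)\big)\frac{\sqrt t\,\pi_{tw}(-j)}{w}\,dw.\]
The absolute value of the integrand is at most $Cw^{-1/2}$ on $(0,\frac12]$, $C(1-w)^{-1/2}$ on $(\frac12,1)$, and $Cw^{-3/2}$ on $(1,\infty)$. Hence $Q_t(x,j)\le Cj/(1+t)$, and $tQ_t(x,j)\to-j\fn'(\zeta)+jI(1)$, where
\[I(r)=\frac1{\sqrt{2\pi\Sigma}}\int_0^\infty\big(\fn_r(\zeta)-\fn_{r-w}(\zeta)\big)w^{-3/2}\,dw.\]
Here $\fn_r$ is the centered normal density with variance $\Sigma r$, and is zero for $r\le0$. The Laplace transform of $r\mapsto\fn_r(\zeta)$ is $(2\Sigma z)^{-1/2}e^{-\zeta\sqrt{2z/\Sigma}}$. That of $I$ is the same function multiplied by $\sqrt{2z/\Sigma}$, because $\int_0^\infty(1-e^{-zw})w^{-3/2}dw=2\sqrt{\pi z}$. So $I(r)=-\fn_r'(\zeta)$, and $tQ_t(x,j)\to-2j\fn'(\zeta)$. This is the limit in \eqref{eq:Q}.

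It remains to show $Q_t(x,j)\le Cj^2/x^2$. Use $Q_t(x,j)\le\sum_{y\ge1}Q_{t/2}(y,j)\pi_{t/2}(x-y)$. The terms $y\le x/2$ contribute at most $Cj(1+t)^{-1}\pr(Y_{t/2}\ge x/2)\le Cj/x^2$. The others contribute at most
\[\frac{C\E(j+Y_{(t/2)\wedge H_j})^2}{x^2\sqrt{1+t}}=\frac{C\big(j^2+\Sigma\E[(t/2)\wedge H_j]\big)}{x^2\sqrt{1+t}}\le\frac{Cj^2}{x^2},\]
since $\E[t\wedge H_j]\le Cj\sqrt t$ by the bound on the density.
\end{proof}

\section{Proofs: Tail asymptotics in Phase I}\label{sec:I}
Throughout this section $\vp$ is in Phase I.

\begin{prop}\label{prop:llnI}
Let $a\ge0$ be bounded with $t^{-1}\log m_a(t)\to\alpha=g(s)$, where $s=s_0$ or $1<s<s_0$. Then $m_a'(t)/m_a(t)\to\alpha$. There are $\theta>1/\alpha$ and a mean one variable $W_\alpha$, depending on $a$ only through $\alpha$, such that
\[X_a(t)/m_a(t)\convp W_\alpha,\qquad\sup_{t\ge1}\|X_a(t)/m_a(t)\|_\theta<\infty.\]
\end{prop}
\begin{proof}
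The function $z\mapsto m_a(zt)/m_a(t)$ is the generating function of an integer valued variable $V_t$. For fixed $z>0$ it equals $e^{\alpha t(z-1)+o(t)}$. Chernoff bounds show that $V_t/t\to\alpha$ in every $L^n$. The $n$th factorial moment of $V_t$ is $t^nm_a^{(n)}(t)/m_a(t)$, so $m_a^{(n)}(t)/m_a(t)\to\alpha^n$.

By \eqref{eq:back} and induction on $y$, each $m_a^y$ is a finite linear combination of derivatives of $m_a$, with coefficients that do not depend on $a$. Thus, for numbers $h_\alpha(y)$ depending only on $\alpha$, and for fixed $y$ and $r$,
\begin{equation}\label{eq:ratio}
m_a^y(t-r)/m_a(t)\to e^{-\alpha r}h_\alpha(y).
\end{equation}

We also need a uniform bound. Let $\lambda=\log(1/s)$, $\eps>0$ and $s'=e^{-\lambda-\eps}$, so that $g(s')>\alpha$. The branching property gives $\E\cP_y(r)\,m_a^y(t)\le m_a(t+r)$. Integrate against $g(s')e^{-g(s')r}dr$ and use \eqref{eq:laplace} and $m_a'/m_a\to\alpha$. The result is $(s')^ym_a^y(t)\le Cm_a(t+1)$. Consequently
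\begin{equation}\label{eq:harnack}
m_a^y(t-r)\le Ce^{(\lambda+\eps)y-(\alpha-\eps)r}m_a(t),\qquad t\ge1,\ 0\le r\le t,\ y\ge0.
\end{equation}

Lemma \ref{lem:U} applies with some $\theta>1/\alpha\ge1$. If $s>1$, use part (b). If $s=1$, use part (a) with $\theta=2$. If $s=s_0<1$, the condition $s_0^R>q_*$ gives $\psi(R\lambda)<1=R\alpha$, so part (a) applies with $\theta$ slightly above $R$.

By \eqref{eq:bdg}, \eqref{eq:harnack} and dominated convergence, $\sup_{t\ge r\vee1}\|X_a(t)-M_r\|_\theta/m_a(t)$ is finite for $r=0$ and tends to zero as $r\to\infty$. For fixed $r$, \eqref{eq:M} and \eqref{eq:ratio} give
\[M_r/m_a(t)\to e^{-\alpha r}\sum_yh_\alpha(y)\cP_y(r)\quad\text{a.s.\ as }t\to\infty.\]
So $X_a(t)/m_a(t)$ is Cauchy in probability, and its limit is the limit of the right side as $r\to\infty$. The $L^\theta$ bound gives $\E W_\alpha=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:deg}(a),(b) and \ref{thm:pr} in Phase I}]
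Let $a$ be as in the proposition and $t_r=m_a^{-1}(r)$. Then
\[e^{t_r}\pr(X_a(\tau)\ge r)=\int_{-t_r}^\infty e^{-w}\pr(X_a(t_r+w)\ge r)\,dw.\]
For fixed $w$, $X_a(t_r+w)/r\convp e^{\alpha w}W_\alpha$. For $w<0$, Markov's inequality bounds the probability by
\[C\big(m_a(t_r+w+1)/r\big)^\theta\le Ce^{\theta(\alpha-\eps)w},\]
and we can take $\theta(\alpha-\eps)>1$. Dominated convergence yields
\begin{equation}\label{eq:tailI}
\pr(X_a(\tau)\ge r)\sim\E[W_\alpha^{1/\alpha}]\,e^{-m_a^{-1}(r)}.
\end{equation}
The right side is regularly varying with index $-1/\alpha$, since $m_a'/m_a\to\alpha$. If also $a'\ge0$ is bounded and $m_{a'}\sim m_a$, the same argument applies to $|X_a-X_{a'}|$, whose normalized limit is zero. Hence
\begin{equation}\label{eq:diffI}
\pr(|X_a(\tau)-X_{a'}(\tau)|>\eps r)=o\big(\pr(X_a(\tau)\ge r)\big),\qquad\eps>0.
\end{equation}
Lemma \ref{lem:first} and \eqref{eq:tailI} prove Theorem \ref{thm:deg}(b).

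Suppose $\vp$ is regular and take $\lambda=\log(1/s_0)$ in \eqref{eq:kendall}. Then $Y$ is centered with variance $s_0f''(s_0)$ per unit time. The local limit theorem gives
\begin{equation}\label{eq:meanreg}
m_a(t)\sim\frac{R\sum_jja_js_0^j}{\sqrt{2\pi s_0f''(s_0)}}\,t^{-3/2}e^{t/R}
\end{equation}
whenever $a\ge0$ and the sum is positive and finite. Inverting this for $m$ proves Theorem \ref{thm:deg}(a), with
\begin{equation}\label{eq:KI}
K=\E[W^R]\Big(\frac{f(s_0)}{2\pi f''(s_0)}\Big)^{R/2}.
\end{equation}
If $cs_0<1$, \eqref{eq:meanreg} gives $m_c\sim c(1-c)(1-cs_0)^{-2}m$. Together with \eqref{eq:diffI}, this proves Theorem \ref{thm:pr}(a) in Phase I.

Now let $\E Z\le1$. If $cs_0\le1$, then $c(1-c)m(t)\le m_c(t)\le e^{t/R}$, so \eqref{eq:tailI} applies with $s=s_0$. If $cs_0\ge1$, take $\lambda=\log c$ in \eqref{eq:kendall} and sum over $j$:
\[m_c'(t)=(1-c)e^{g(1/c)t}\,t^{-1}\E\max(-Y_t,0).\]
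For $cs_0>1$ the drift of $Y$ is negative. Then $m_c(t)\sim Ce^{g(1/c)t}$, and \eqref{eq:tailI} applies with $s=1/c$. For $cs_0=1$ and regular $\vp$, the central limit theorem gives $m_c(t)\sim Ct^{-1/2}e^{t/R}$. Inverting $m_c$ in each case proves Theorem \ref{thm:pr}(b).
\end{proof}

\section{Proofs: Tail asymptotics in Phases II and III}\label{sec:II}
We use the notation of Section \ref{sec:kernel}. The strictly convex function $\theta\mapsto\psi(\theta\lambda)-\theta\alpha$ vanishes at $1$ and at $\gamma$. So Lemma \ref{lem:U}(a) applies for all $\theta\in(1,\gamma)$. By the Burkholder--Davis--Gundy inequality, the additive martingale
\[\cW_r=\sum_{\sigma_u\le r}e^{\lambda S_u-\alpha r},\]
in which the sum is over all particles, is bounded in these $L^\theta$. Its limit $\cW$ has mean one. Let $\cW'$ be a copy of $\cW$, with $\cW,\cW',\xi$ independent. Set $\kappa=\alpha+\lambda\dr$ and
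\begin{equation}\label{eq:K}
\Gamma=\E\big[(\cW+e^{\lambda\xi}\cW')^\gamma-\cW^\gamma-(e^{\lambda\xi}\cW')^\gamma\big],\qquad K=\frac{\kappa^{\beta-1}\Gamma}{\gamma}\int_{\mathbb R}\varphi(\zeta)^\gamma d\zeta.
\end{equation}
Since $0<(y+z)^\gamma-y^\gamma-z^\gamma\le C(y^{\gamma-1}z+yz^{\gamma-1})$ for $y,z>0$, we have $0<K<\infty$.

\begin{prop}\label{prop:lln}
Let $a$ be bounded and $\theta\in(1,\gamma)$. Then $\|X_a^x(t)\|_\theta\le C\mu(x,t)$ for all $x\ge0$ and $t\ge0$. If $(x,t)\rightsquigarrow\zeta$, then
\[t^\delta e^{-\lambda x-\alpha t}X_a^x(t)\convp\langle a\rangle\varphi(\zeta)\cW.\]
\end{prop}
\begin{proof}
Lemma \ref{lem:kernel}, \eqref{eq:shift} and \eqref{eq:bdg} give
\[\|X_a^x(t)-M_r\|_\theta\le C\mu(x,t)\bigg\|\Big(\sum_{\sigma_u>r}e^{2(\lambda S_u-\alpha\sigma_u)}(1+\sigma_u+|S_u|)^4\Big)^{1/2}\bigg\|_\theta.\]
By Lemma \ref{lem:U}(a) with $(l,b)=(\lambda\pm\eps,\alpha-\eps)$, the last norm is finite and tends to zero as $r\to\infty$. Taking $r=0$ gives the moment bound. For fixed $r$, every particle born by time $r$ is $x$-alive once $x$ is large. So \eqref{eq:M} and Lemma \ref{lem:kernel} give $t^\delta e^{-\lambda x-\alpha t}M_r\to\langle a\rangle\varphi(\zeta)\cW_r$ a.s. Now let $r\to\infty$.
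\end{proof}

The next proposition is the main step. Although the tail has index $\gamma$, its proof needs only moments of order below $\gamma$.

\begin{prop}\label{prop:main}
Let $t_*=(1+\dr/\dr_*)/\kappa$, and let $k\to\infty$ through the reals.
\begin{enumeratea}
\item Let $a$ be a bounded real sequence, let $\phi$ be bounded and continuous, and let $h:\mathbb R\to\mathbb R$ be bounded, Lipschitz and zero near the origin. Then
\[k^\gamma(\log k)^\beta\,\E\Big[h\Big(\frac{X_a(\tau)}k\Big)\phi\Big(\frac\tau{\log k}\Big)\Big]\to\gamma K\phi(t_*)\int_0^\infty h(\langle a\rangle r)\,r^{-\gamma-1}dr.\]
\item For $\eps>0$, $\pr(N(\tau)-s_+N^1(\tau)>\eps k)=o(k^{-\gamma}(\log k)^{-\beta})$.
\end{enumeratea}
\end{prop}
\begin{proof}
Write $\nabla h(y,z)=h(y+z)-h(y)-h(z)$.

\smallskip\noindent{\bf Step 1: Decomposition over births.} Fix $t$. Give each alive particle $u$ the weight $a_{S_u}$, and all other particles weight zero. For alive $u$ and $r\in[\sigma_u,t]$, let $X_u(r)$ be the total weight at time $t$ of $u$ and of the families founded by those offspring of $u$ born after time $r$. Consider
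\[\Phi(r)=\sum_{u\text{ alive},\ \sigma_u\le r}h(X_u(r)/k).\]
We have $\Phi(0)=h(X_a(t)/k)$. Since the weights are bounded, $\Phi(t)=0$ once $k$ exceeds a constant. The function $\Phi$ changes only when an alive $u$ has an alive offspring $u'$, at time $r$ say. It then decreases by $\nabla h(X_u(r)/k,X_{u'}(r)/k)$.

Given the past, $X_u(r)$ and $X_{u'}(r)$ are independent copies of $X_a^{S_u}(t-r)$ and $X_a^{S_{u'}}(t-r)$. Taking expectations gives
\begin{equation}\label{eq:tele}
\E h(X_a(t)/k)=\sum_{x\ge0}\int_0^t\E\cP_x(r)\,J_k(x,t-r)\,dr,
\end{equation}
where
\[J_k(x,t)=\E\big[\nabla h\big(X_a^x(t)/k,\ \tilde X_a^{x+\xi}(t)/k\big);\ x+\xi\ge1\big].\]
Here $\tilde X$ is built from a second branching random walk, and the two walks and $\xi$ are independent.

By \eqref{eq:laplace} at $s=q_*$, the function $q_*^{-x}e^{-r}\E\cP_x(r)$ is the density of a random variable $\Theta_x$. Multiply \eqref{eq:tele} by $e^{-t}\phi(t/\log k)$ and integrate. Since $J_k$ is bounded and $q_*<1$, Fubini's theorem shows that the expectation in (a) equals
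\begin{equation}\label{eq:exact}
\sum_{x\ge0}\int_0^\infty e^{-\gamma(\lambda x+\alpha t)}J_k(x,t)\,\E\phi\Big(\frac{t+\Theta_x}{\log k}\Big)\,dt.
\end{equation}
We used $q_*^xe^{-t}=e^{-\gamma(\lambda x+\alpha t)}$, which is where the definition of $\gamma$ enters.

Also by \eqref{eq:laplace}, $\E e^{-(g(s)-1)\Theta_x}=(s/q_*)^x/g(s)$. Take $s=q_*e^{-y/x}$ with $y>0$, and note that $\psi'(\lambda_*)=\dr_*>0$. This shows that $\Theta_x/x\convp1/\dr_*$ as $x\to\infty$.

\smallskip\noindent{\bf Step 2: Rescaling.} Let $t_k$ be the large solution of $e^{\kappa t_k}t_k^{-\delta}=k$, so that $t_k\sim\kappa^{-1}\log k$. Parametrize $(x,t)$ by $(z,w)\in\mathbb R^2$ through
\[x=\lfloor\dr t_k+z\sqrt{t_k}\rfloor,\qquad\lambda x+\alpha t=\kappa t_k+w.\]
Then \eqref{eq:exact} equals
\begin{equation}\label{eq:scaled}
\alpha^{-1}k^{-\gamma}t_k^{-\beta}\iint e^{-\gamma w}J_k(x,t)\,\E\phi\Big(\frac{t+\Theta_x}{\log k}\Big)\ind\{x\ge0,t\ge0\}\,dw\,dz.
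\end{equation}
The parametrization gives the identities
\begin{equation}\label{eq:coord}
\kappa(t-t_k)=w-\lambda(x-\dr t),\qquad\kappa(x-\dr t_k)=\dr w+\alpha(x-\dr t).
\end{equation}

\smallskip\noindent{\bf Step 3: Domination.} We have $|\nabla h(y,y')|\le C\min(|y|,|y'|)$, and $\nabla h$ vanishes near the origin. So for every $\theta\ge1$,
\[|\nabla h(y,y')|\le C\big(|y|^{\theta-1}|y'|+|y||y'|^{\theta-1}\big).\]
As $\xi\le1$ and $\lambda>0$, \eqref{eq:shift} gives $\mu(x+\xi,t)\le C\mu(x,t)$. By independence and Proposition \ref{prop:lln},
\[|J_k(x,t)|\le C_\theta(\mu(x,t)/k)^\theta,\qquad1\le\theta<\gamma+1.\]
Now $\mu(x,t)/k=e^w(t_k/d(x,t))^\delta$, and \eqref{eq:coord} gives $t_k(1+z^2)\le C(1+w^2)d(x,t)$. Hence the integrand in \eqref{eq:scaled} is bounded in absolute value by
\[Ce^{(\theta-\gamma)w}\Big(\frac{1+w^2}{1+z^2}\Big)^{\delta\theta}.\]
Fix $0<\eps<\min(1,\gamma-1)$. Use $\theta=\gamma-\eps$ for $w\ge0$ and $\theta=\gamma+\eps$ for $w<0$. In both cases $2\delta\theta>1$, so this bound is integrable. It does not depend on $k$.

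\smallskip\noindent{\bf Step 4: The limit.} Fix $(z,w)$ and put $\zeta=\kappa z/\alpha$. In Phase II with $z<0$, both the integrand and $\varphi(\zeta)$ vanish, and we may ignore $z=0$. In all other cases \eqref{eq:coord} gives $t/t_k\to1$ and $(x,t)\rightsquigarrow\zeta$. Step 1 gives $(t+\Theta_x)/\log k\convp t_*$. By Proposition \ref{prop:lln},
\[J_k(x,t)\to\E\nabla h\big(\langle a\rangle e^w\varphi(\zeta)\cW,\ \langle a\rangle e^w\varphi(\zeta)e^{\lambda\xi}\cW'\big).\]
For $y\ge0$,
\[\int_{\mathbb R}e^{-\gamma w}h(\langle a\rangle e^wy)\,dw=y^\gamma\int_0^\infty h(\langle a\rangle r)r^{-\gamma-1}dr.\]
The bound on $\nabla h$ with $\theta=\gamma\pm\eps$ allows us to exchange the $w$-integral and the expectation. So the double integral in \eqref{eq:scaled} tends to
\[\frac\alpha\kappa\,\phi(t_*)\,\Gamma\int_{\mathbb R}\varphi(\zeta)^\gamma d\zeta\int_0^\infty h(\langle a\rangle r)r^{-\gamma-1}dr.\]
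This proves (a).

\smallskip\noindent{\bf Step 5: Proof of (b).} Take $h$ as in (a), non-decreasing, with $h\ge\ind_{(\eps,\infty)}$. Repeat Step 1 with the weights
\[\ind\{u\text{ is $0$-alive},\ S_u=1\}-s_+\ind\{u\text{ is $1$-alive},\ S_u=0\}.\]
For alive $u$ at position $x$, the variable $X_u(r)$ is now a copy of $N^x(t-r)-s_+N^{x+1}(t-r)$. The only new changes of $\Phi$ occur when an alive particle has an offspring that is not alive. The family of that offspring has non-positive weight, so removing it cannot decrease $\Phi$.

Thus \eqref{eq:tele} holds with ``$\le$'' when $X_a^x$ is replaced by $N^x-s_+N^{x+1}$. These variables satisfy the moment bound of Proposition \ref{prop:lln}. Their normalized limit is $(1-s_+e^\lambda)\varphi(\zeta)\cW=0$. Steps 2--4 with $\phi=1$ now give (b).
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:deg}(a) and \ref{thm:pr}(a) in Phases II and III}]
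For $X_a=N$ we have $\langle a\rangle=1$. Approximate $\ind_{[1,\infty)}$ from above and below by functions $h$. This gives Theorem \ref{thm:deg}(a) and, with a suitable $\phi$,
\begin{equation}\label{eq:age}
\pr(|\tau/\log k-t_*|>\eps\mid D\ge k)\to0.
\end{equation}
Since $h(0)=0$, the proposition also shows that
\begin{equation}\label{eq:diffII}
\langle a\rangle=0\quad\Longrightarrow\quad\pr(|X_a(\tau)|>\eps k)=o(\pr(D\ge k)).
\end{equation}
As $(1-c)\sum_jc^j\nu_j=b_c$, this applies to $\cR_c-b_cD$.
\end{proof}

\section{Proofs: Point probabilities}\label{sec:point}
\begin{proof}[{\bf Proof of Theorem \ref{thm:deg}(c)}]
Write $\bar F(k)=\pr(D\ge k)$ and $\Lambda_\tau=\Lambda(\tau)$. We have shown in every phase that $\bar F$ is regularly varying with index $-\gamma$. Moreover,
\begin{equation}\label{eq:Lam}
\pr(|\Lambda_\tau-D/\gamma|>\eps k)=o(\bar F(k)),\qquad\eps>0.
\end{equation}
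In Phase I this follows from \eqref{eq:diffI}, since $\E\Lambda(t)=m'(t)\sim m(t)/R$. In the other phases it follows from \eqref{eq:diffII}. Indeed $\sum_jp_j\nu_j$ equals $f'(s_0)$ in Phase II and $(f(s_+)-f(s_-))/(s_+-s_-)$ in Phase III, and both equal $1/\gamma$.

Let $L_j=\Lambda(\sT_{j+1}-)$, which is non-decreasing in $j$. Since $N$ has intensity $\Lambda$, for Borel sets $B$ we have
\begin{equation}\label{eq:flux}
e_j(B):=\pr(D>j,L_j\in B)=\E[e^{-\sT_{j+1}};L_j\in B]=\E[\Lambda_\tau;D=j,\Lambda_\tau\in B].
\end{equation}
Fix $\eps\in(0,1/2)$. Let $B_-=[0,(1-2\eps)k/\gamma)$ and $B_+=((1+2\eps)k/\gamma,\infty)$, and let $B_0$ be the interval between them.

For $j\le k$ we have $e_k(B_-)\le e_j(B_-)$. Averaging over $j\in[(1-\eps)k,k]$ and using \eqref{eq:flux} and \eqref{eq:Lam},
\[e_k(B_-)\le\eps^{-1}\pr(D\ge(1-\eps)k,\ \Lambda_\tau\in B_-)=o(\bar F(k)).\]
On $\{L_k\in B_+\}$, the process $N$ jumps at rate at least $k/\gamma$ after time $\sT_{k+1}$. So $e_j(B_+)\ge(1+\gamma/k)^{k-j}e_k(B_+)$ for $j\ge k$. Also $e_j((Ak,\infty))\le\pr(\Lambda_\tau>Ak)$ for any $A>0$. Averaging over $j\in[k,(1+\eps)k]$ gives
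\[e^{-\gamma\eps}e_k(B_+)\le\pr(\Lambda_\tau>Ak)+A\eps^{-1}\pr(D\le(1+\eps)k,\ \Lambda_\tau\in B_+).\]
By \eqref{eq:Lam} the right side is $((\gamma A)^{-\gamma}+o(1))\bar F(k)$. As $A$ is arbitrary, $e_k(B_+)=o(\bar F(k))$.

The total mass of $e_k$ is $\bar F(k+1)$, so $e_k(B_0)\sim\bar F(k)$. By \eqref{eq:flux}, for each small fixed $\eta>0$,
\[\frac{\gamma+o(1)}{1+2\eps}\le\frac{k\pr(D=k,\ \Lambda_\tau\ge\eta k)}{\bar F(k)}\le\frac{\gamma+o(1)}{1-2\eps}.\]

It remains to show that, for small $\eta$, $\pr(N(t)=k,\Lambda(t)<\eta k)$ is exponentially small in $k$, uniformly in $t$. Let $t'=\max(t-1,0)$ and $\eta\le1/4$. As $\Lambda$ is non-decreasing,
\[\pr(N(t)-N(t')\ge k/2,\ \Lambda(t)<\eta k)\le\pr(\mathrm{Poisson}(k/4)\ge k/2).\]
In the remaining case $N(t')\ge k/2$, and so $t-t'=1$. Fix $j_0\ge1$ with $p_{j_0}>0$. Consider a particle at position $1$ at time $t'$, together with the alive family it produces during $(t',t]$. These groups are disjoint and independent, and each contains a particle at $j_0$ with some fixed probability $\eta_0>0$. Given $\cF_{t'}$, therefore, $\Lambda(t)/p_{j_0}$ dominates a $\mathrm{Binomial}(\lceil k/2\rceil,\eta_0)$ variable. Any $\eta\le p_{j_0}\eta_0/4$ will do. Letting $\eps\downarrow0$ completes the proof.
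\end{proof}

\section{Proofs: Maximal degree}\label{sec:max}
Let $D^*(t)$ be the largest number of children of a non-root vertex of $\cT(t)$. Let $N^{(i)}$ be the copy of $N$ started by $v_i$, which is independent of $T_i$. The arrival times $T_i$, $i\ge1$, have mean measure $e^r\,dr$. By \eqref{eq:yule}, almost surely on $\{e_1<\cE<e_2\}$ and for large $n$,
\begin{equation}\label{eq:sandwich}
D^*(\log(n/e_2))\le D_n^*\le D^*(\log(n/e_1)).
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:max}(a)}]
By Proposition \ref{prop:llnI}, $N^{(i)}(t-T_i)/m(t)\convp e^{-T_i/R}W^{(i)}$, where $W^{(i)}$ is a copy of $W$. Choose $\eps$ with $\theta(1/R-\eps)>1$. Uniformly in $t\ge1$,
\begin{equation}\label{eq:late}
\E\sum_{i:\ r<T_i\le t}\Big(\frac{N^{(i)}(t-T_i)}{m(t)}\Big)^\theta\le C\int_r^\infty e^{w-\theta(1/R-\eps)w}dw\longrightarrow0\quad\text{as }r\to\infty.
\end{equation}
Hence $D^*(t)/m(t)\convp\Xi:=\sup_{i\ge1}e^{-T_i/R}W^{(i)}<\infty$. The root has infinitely many children and their subtrees are i.i.d., so $\Xi>0$ a.s. Applying \eqref{eq:sandwich} on a fine partition of the range of $\cE$ gives $D_n^*/m(\log n)\convp\Xi\cE^{-1/R}$. This limit is positive, so \eqref{eq:late} at $t=\log n+L$, with $L$ large, shows that $(I_n)$ is tight.
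\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:max}(b)}]
\noindent{\bf Step 1: Children of the root.} Let $\tilde N(t)$ be the number of children of $v_0$ at time $t$, with $\tilde N(t)=0$ for $t<0$. Then
\begin{equation}\label{eq:root}
\epsilon(t):=\E|e^{-t}\tilde N(t)-(1-q_*)\cE|\to0\quad\text{as }t\to\infty,\qquad\epsilon\le2.
\end{equation}
This is \cite[Theorem 4.21]{BBH}. Here is a short proof under our weaker assumptions. Along a line of descent the depth evolves by $x\mapsto\max(x+\xi,1)$. Since $\E\xi<0$, this Lindley chain converges in law to one plus the maximum of the random walk with steps $\xi$. That maximum is zero with probability $1-q_*$.

So the expected number of depth one vertices in the family produced by a given vertex in time $t$ is at most $e^t$ and asymptotic to $(1-q_*)e^t$. The conditional mean of $e^{-t}\tilde N(t)$ given the history up to time $r$ therefore tends to $(1-q_*)e^{-r}|\cT(r)|$. As in \eqref{eq:bdg}, the remainder has variance at most $\E\sum_{T_i>r}e^{-2T_i}=e^{-r}$. This proves \eqref{eq:root}.

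\smallskip\noindent{\bf Step 2: Poisson approximation.} Let $t\to\infty$ and choose $k=k(t)$ with $e^t\pr(D\ge k)\to z\in(0,\infty)$. Theorem \ref{thm:deg}(a) and \eqref{eq:meanreg}, whose derivation holds for all regular $\vp$, give
\begin{equation}\label{eq:small}
m(t+L)/k\to0\quad\text{for each fixed }L.
\end{equation}
Indeed the ratio has order $(\log k)^{-1/2-1/(2R)}$ in Phase II and equals $k^{\gamma/R-1+o(1)}$ in Phase III.

Let $\varrho_i$ be the arrival time of the $i$th child of the root, and let $\chi_i$ indicate that it has at least $k$ children at time $t$. Let $\cG_i$ be generated by the history up to $\varrho_i$ and the entire evolution of the subtrees of the first $i-1$ children. The $i$th subtree uses only its own clocks, so it is independent of $\cG_i$. Thus
\[\omega_i:=\E[\chi_i\mid\cG_i]=\pr(\sT_k\le r)\big|_{r=t-\varrho_i}\le m(t)/k\to0.\]
We have $\sum_i\omega_i=\int\tilde N(t-r)\pr(\sT_k\in dr)$ and $\pr(D\ge k)=\E e^{-\sT_k}$. Therefore
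\begin{align*}
\E\Big|\sum_i\omega_i-(1-q_*)\cE e^t\pr(D\ge k)\Big|&\le\E\big[e^{t-\sT_k}\epsilon(t-\sT_k)\big]\\
&\le e^t\pr(D\ge k)\sup_{r\ge L}\epsilon(r)+2e^L\frac{m(t+L)}k+2e^{-L}.
\end{align*}
By \eqref{eq:root} and \eqref{eq:small}, $\sum_i\omega_i\convp\Upsilon:=(1-q_*)z\cE$.

We now use a conditional Poisson approximation, in the spirit of Freedman \cite{Freedman}. Let $\Pi$ be the product of $(1-\chi_i)/(1-\omega_i)$ over those $i$ with $\omega_1+\dots+\omega_i\le L$. Its partial products form a martingale, bounded by $e^{2L}$ for large $t$. For fixed $j$, $\E[\Pi\mid\cG_j]$ involves only the factors with $i<j$, so it tends to one in probability. The $\cG_j$ generate the whole process, so $\E[\Pi G]\to\E G$ for every bounded functional $G$ of it.

On $\{\Upsilon<L\}$, $\Pi e^{-\Upsilon}-\ind\{\chi_i=0\ \forall i\}\convp0$. Take $G=e^{-\Upsilon}\ind_{A\cap\{\Upsilon<L\}}$ for an event $A$, and then let $L\to\infty$. We obtain
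\begin{equation}\label{eq:void}
\pr(A\cap\{\chi_i=0\ \forall i\})\to\E[e^{-\Upsilon};A].
\end{equation}

\smallskip\noindent{\bf Step 3: Deeper vertices.} Suppose $D^*(t)\ge k$ but all $\chi_i$ vanish. Then some non-root vertex has at least $k$ children while its parent has fewer than $k$. By Section \ref{sec:cts}, the expected number of such vertices is at most
\[\int_0^te^{t-r}\pr(N(r)\ge k>N^1(r))\,dr\le e^t\pr\big(N(\tau)-s_+N^1(\tau)>(1-s_+)k\big).\]
This tends to zero by Proposition \ref{prop:main}(b). So \eqref{eq:void} holds with $\{D^*(t)<k\}$ in place of $\{\chi_i=0\ \forall i\}$.

Take $k=y\ell_n$, so that $n\pr(D\ge k)\to y^{-\gamma}$, and take $A=\{e_1<\cE<e_2\}$. By \eqref{eq:sandwich}, all limit points of $\pr(D_n^*<y\ell_n\mid A)$ lie between
\[\exp\big(-(1-q_*)y^{-\gamma}e_2/e_1\big)\quad\text{and}\quad\exp\big(-(1-q_*)y^{-\gamma}e_1/e_2\big).\]
Summing over a fine partition of the range of $\cE$ proves the Fr\'echet limit.

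\smallskip\noindent{\bf Step 4: The index of the hub.} By \eqref{eq:small} and \eqref{eq:yule}, the degree of a fixed non-root vertex, divided by $\ell_n$, tends to zero in probability. Hence $I_n\convp\infty$.

Take $t=\log n+L$ and $k=y\ell_n$. For $L$ large and $y$ small, we have $T_n\le t$ and $D_n^*\ge k$ with probability close to one. Consider the non-root vertices of $\cT(t)$ that have at least $k$ children and whose age differs from $t_*\log k$ by more than $\eps\log k$. Their expected number is at most
\[e^t\pr(D\ge k,\ |\tau/\log k-t_*|>\eps),\]
which tends to zero by \eqref{eq:age}. Thus $T_{I_n}/\log n\convp1-t_*/\gamma$. This equals $\rho$ because $\gamma\kappa=1+\dr\lambda_*$. By \eqref{eq:yule}, $\log I_n/\log n$ has the same limit.

In Phase II, $\dr=0$ and so $\rho=0$. In Phase III, the strictly convex function $\psi(l)-l/\lambda_*$ vanishes at $\lambda_*/\gamma$ and at $\lambda_*$. Its derivative at $\lambda_*$ is therefore positive, that is, $\lambda_*\dr_*>1$. Since $\dr>0$, this gives $0<\rho<1$.
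\end{proof}

\end{document}
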